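\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\overline{B}}
\newcommand{\nbar}{\overline{\mathfrak{n}}}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Holomorphy of\\ Partial Exterior-Square $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Belt's theorem on the poles of the twisted partial exterior-square $L$-function of $GL_r$. Over any local field and for any $s_0\in\mathbb{C}$, we construct a single Jacquet--Shalika integral which is entire and nonzero at $s_0$. The construction consists of Fourier inversion and one infinite product. It covers both even and odd $r$.
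\end{abstract}

\section{Introduction}

Let $F$ be a number field with adele ring $\A$. Fix a unitary cuspidal automorphic representation $\pi$ of $GL_r(\A)$, with central character $\omega_\pi$, and a unitary idele class character $\chi$. The exterior square of the standard representation of $GL_r(\mathbb{C})$ gives rise to an Euler product $L^S(s,\pi,\ext\otimes\chi)$, taken over the places outside a finite set $S$. It is one of the two factors in
$$L^S(s,\pi\times(\pi\otimes\chi))=L^S(s,\pi,\mathrm{Sym}^2\otimes\chi)\,L^S(s,\pi,\ext\otimes\chi).$$

Jacquet and Shalika \cite{JS90} represented this function by a global integral and used the integral to study the point $s=1$. Belt \cite{Belt} extended their analysis to the whole plane. He proved that the function is entire, unless $r=2n$ and $\chi^n\omega_\pi=|\cdot|^{i\kappa}$ with $\kappa$ real. In that case it has at most simple poles at $-i\kappa/n$ and $1-i\kappa/n$, and no others. The poles of the global integral were already known, so the problem is local: given $s_0$, one must keep the integrals at the places of $S$ from vanishing at $s_0$.

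Belt uses the theorem that the Kirillov model contains all smooth functions of compact support \cite{GK,Jac10,Kem} to make an auxiliary integral $J_1$ entire and nonzero at $s_0$. He then approximates $J_1$ by Jacquet--Shalika integrals. At an archimedean place, this requires the meromorphic continuation of $J_1$ for arbitrary data, continuously in parameters. That continuation rests on asymptotic expansions of Whittaker functions and on the Dixmier--Malliavin theorem \cite{DM}, and it takes up much of his paper.

The closest argument to ours is due to Beuzart-Plessis \cite[Section 3.3]{BP} and concerns the Asai integrals. He replaces approximation by factorization. Applying the Dixmier--Malliavin theorem to a vector supplied by the Kirillov model, he obtains a finite sum of zeta integrals which is entire and nonzero at $s_0$. Jiang, Liu, Sun and Tian followed his treatment in their local theory of the Jacquet--Shalika integrals \cite{JLST}. As Raghunathan notes \cite[Section 4.1]{Rag}, these authors have a simpler proof of a weaker form of Belt's archimedean result. For finer questions, see \cite{JY} on the archimedean $L$-factor and \cite{Kim} on the completed $L$-function.

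We keep Belt's integral $J_1$ and his global argument. From Beuzart-Plessis we take the idea of factoring the vector, together with the form (\ref{Phi}) of the Schwartz--Bruhat function. Two observations then make the theorems on the Kirillov model and of Dixmier--Malliavin unnecessary.

First, in the coordinates of the open Bruhat cell, $J_1$ involves the Whittaker function only at lower triangular matrices. Its values there can be prescribed one row at a time by Fourier inversion, with the same computation over every local field (Lemma \ref{rows}).

Second, the vector has to be factored only along a vector group, and the kernel need not have compact support. An infinite product then gives a factorization with one term (Lemma \ref{factor}).

The result is a single entire integral, so no asymptotic expansion or local meromorphic continuation is needed. It also sharpens \cite[Theorem 2.2]{Belt}, where the archimedean integral is only meromorphic and may have a pole at $s_0$. Besides standard harmonic analysis and the basic properties of Whittaker models, we use only the results of Jacquet and Shalika that set up the integral representation. These are stated in Propositions \ref{conv}, \ref{JSeven} and \ref{JSodd}.

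Section 2 states the local theorem for even $r$ and rewrites the integral. Section 3 proves that theorem. Section 4 deduces the global result, and Section 5 treats odd $r$.

\section{Local Considerations}

\subsection{Statement of the Main Local Result}

In Sections 2 and 3, $F$ is a local field, $\psi$ is a nontrivial additive character of $F$, and $\chi$ is a unitary character of $F^\times$. We write $GL_m$ for $GL_m(F)$ and regard it as a subgroup of $GL_{m+1}$ by $g\mapsto\diag(g,1)$. Let $N_m$ be the group of upper triangular unipotent matrices and $\B_m$ the group of invertible \emph{lower} triangular matrices. Put $\epsilon_m=(0,\ldots,0,1)\in F^m$, and $\theta(u)=\psi(\sum_i u_{i,i+1})$ for $u\in N_r$.

Let $\pi$ be an irreducible unitary generic representation of $GL_r$, with central character $\omega_\pi$ and space of smooth vectors $V$. For archimedean $F$, this is a Fr\'echet space under the seminorms $\|d\pi(X)v\|$, with $X$ in the enveloping algebra. Fix a nonzero linear form $\lambda$ on $V$, continuous in the archimedean case, such that $\lambda(\pi(u)v)=\theta(u)\lambda(v)$ for $u\in N_r$. The Whittaker model $\mathcal{W}(\pi,\psi)$ consists of the functions
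$$W_v(g)=\lambda(\pi(g)v),\qquad v\in V.$$

We will integrate $V$-valued functions. For nonarchimedean $F$ they will be locally constant with compact support, so the integrals are finite sums. For archimedean $F$ we have $\|d\pi(X)\pi(g)v\|=\|d\pi(\mathrm{Ad}(g^{-1})X)v\|$. Hence for each continuous seminorm $p$ there are a continuous seminorm $p'$ and an integer $N$ with
\begin{equation}\label{growth}
p(\pi(g)v)\leq\|g\|^N p'(v),
\end{equation}
where $\|g\|$ is the largest absolute value of an entry of $g$ or $g^{-1}$.

Now let $r=2n$. Let $M_n$ be the space of $n\times n$ matrices and $\mathfrak{p}_n$ the subspace of upper triangular ones. Let $\sigma$ be the permutation matrix that acts on the standard column vectors by $\sigma e_i=e_{2i-1}$ and $\sigma e_{n+i}=e_{2i}$ for $1\leq i\leq n$. Put
$$\gamma(Z,g)=\begin{pmatrix}g&Zg\\0&g\end{pmatrix},\qquad Z\in M_n,\ g\in GL_n.$$
For $W\in\mathcal{W}(\pi,\psi)$ and $\Phi$ in the Schwartz--Bruhat space $\mathcal{S}(F^n)$, the Jacquet--Shalika integral $J(s,\chi,W,\Phi)$ is
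\begin{equation}\label{J}
\int_{N_n\backslash GL_n}\int_{\mathfrak{p}_n\backslash M_n}W(\sigma\gamma(Z,g))\,\psi(-\Tr Z)\,dZ\;\Phi(\epsilon_n g)\,\chi(\det g)|\det g|^s\,dg.
\end{equation}

\begin{prop}[{\cite[Section 7, Proposition 1]{JS90}}]\label{conv}
For $\Re(s)\geq1$, the integral (\ref{J}) converges absolutely for all $W$ and $\Phi$.
\end{prop}

Our local result is the following.

\begin{thm}\label{main}
Let $F$ be any local field and let $s_0\in\mathbb{C}$. There are $W\in\mathcal{W}(\pi,\psi)$ and $\Phi\in\mathcal{S}(F^n)$ such that $J(s,\chi,W,\Phi)$ extends to an entire function which is nonzero at $s_0$.
\end{thm}

\subsection{Preliminary Considerations}\label{prelim}

The space $\nbar$ of strictly lower triangular matrices is a complement to $\mathfrak{p}_n$ in $M_n$, and the trace vanishes on it. The open cell $N_n\B_n$ has full measure in $GL_n$. We may therefore take the integral (\ref{J}) over $Z\in\nbar$ and $g\in\B_n$, with a right Haar measure on $\B_n$.

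Each $g\in\B_n$ is uniquely of the form
$$g=z\,b\,\ell(x),\qquad z\in F^\times,\quad b\in\B_{n-1},\quad \ell(x)=\begin{pmatrix}1_{n-1}&0\\x&1\end{pmatrix},\quad x\in F^{n-1}.$$
In these coordinates $\epsilon_n g=(zx,z)$ and $dg=|\det b|^{-1}d^\times z\,db\,dx$, where $db$ is a right Haar measure on $\B_{n-1}$.

Define a unitary representation $\tau$ of the additive group $F^{n-1}$ by $\tau(x)=\pi(\gamma(0,\ell(x)))$. For $f\in\mathcal{S}(F^{n-1})$ and $w\in V$, put
$$\tau(f)w=\int_{F^{n-1}}f(x)\tau(x)w\,dx.$$
By (\ref{growth}), this integral converges in $V$. Given also $\alpha\in C_c^\infty(F^\times)$, define $\Phi$ by
\begin{equation}\label{Phi}
\Phi(zx,z)=\alpha(z)f(x),\qquad\Phi(x,0)=0\qquad(z\in F^\times,\ x\in F^{n-1}).
\end{equation}
Then $\Phi\in\mathcal{S}(F^n)$, because $z$ stays in a compact subset of $F^\times$ on its support.

We have $W_w(\sigma\gamma(Z,zb\,\ell(x)))=\omega_\pi(z)W_{\tau(x)w}(\sigma\gamma(Z,b))$. For $\Re(s)\geq1$, Proposition \ref{conv} allows us to integrate in $x$ first, which gives
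\begin{equation}\label{split}
J(s,\chi,W_w,\Phi)=J_1(s,\chi,W_{\tau(f)w})\int_{F^\times}\alpha(z)\,\chi^n\omega_\pi(z)|z|^{ns}\,d^\times z,
\end{equation}
where
\begin{equation}\label{J1}
J_1(s,\chi,W)=\int_{\B_{n-1}}\int_{\nbar}W(\sigma\gamma(Z,b))\,\chi(\det b)|\det b|^{s-1}\,dZ\,db.
\end{equation}

Two things remain to be shown. One is that every vector of $V$ has the form $\tau(f)w$. The other is the following lemma, which corresponds to \cite[Lemma 2.3]{Belt}.

\begin{lem}\label{lemJ1}
For each $s_0\in\mathbb{C}$ there is $v\in V$ such that the integrand of $J_1(s,\chi,W_v)$ has compact support and $J_1(s_0,\chi,W_v)\neq0$. In particular, $J_1(s,\chi,W_v)$ is entire.
\end{lem}

\section{The Archimedean and Nonarchimedean Cases}

\subsection{Two Technical Results}

For $b\in\B_j$ and $i\leq j$, write $b_i=(b_{i1},\ldots,b_{ii})$. The map $b\mapsto(b_1,\ldots,b_j)$ identifies $\B_j$ with the product of the spaces $F^{i-1}\times F^\times$. In the next lemma, $r$ may be even or odd.

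\begin{lem}\label{rows}
Let $0\leq j\leq r-1$, and let $\beta_i\in C_c^\infty(F^{i-1}\times F^\times)$ for $1\leq i\leq j$. There is $v_j\in V$ such that
$$W_{v_j}(b)=\beta_1(b_1)\cdots\beta_j(b_j)\qquad\text{for all }b\in\B_j.$$
\end{lem}

\begin{proof}
For $j=0$, take any $v_0$ with $\lambda(v_0)=1$. Suppose that $j\geq1$ and that $v_{j-1}$ has been found. For $\xi\in F^{j-1}\times F^\times$, let $h(\xi)\in\B_j$ be the matrix $1_j$ with its last row replaced by $\xi$. The function
$$A(\xi)=\beta_j(\xi)\,\pi(h(\xi))^{-1}v_{j-1},$$
extended by zero, is a smooth compactly supported function from $F^j$ to $V$. For a column vector $y\in F^j$, let $u(y)=\left(\begin{smallmatrix}1_j&y\\0&1\end{smallmatrix}\right)\in N_{j+1}\subset N_r$. Using self-dual measures, put
$$\widehat{A}(y)=\int_{F^j}A(\xi)\psi(-\xi y)\,d\xi,\qquad v_j=\int_{F^j}\pi(u(y))\widehat{A}(y)\,dy.$$
If $F$ is nonarchimedean, $\widehat{A}$ is locally constant with compact support. If $F$ is archimedean, integration by parts shows that $\widehat{A}$ decreases rapidly in every continuous seminorm, so the second integral converges in $V$ by (\ref{growth}).

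Let $b\in\B_j$. Then $b\,u(y)=u(by)\,b$ and $\theta(u(by))=\psi(b_jy)$. Fourier inversion for the scalar function $\xi\mapsto\lambda(\pi(b)A(\xi))$ gives
$$W_{v_j}(b)=\int_{F^j}\psi(b_jy)\,\lambda\bigl(\pi(b)\widehat{A}(y)\bigr)\,dy=\lambda\bigl(\pi(b)A(b_j)\bigr)=\beta_j(b_j)\,W_{v_{j-1}}\bigl(b\,h(b_j)^{-1}\bigr).$$
Since $b\,h(b_j)^{-1}$ is the element of $\B_{j-1}$ with rows $b_1,\ldots,b_{j-1}$, the induction is complete.
\end{proof}

Remark: The statement of Lemma \ref{rows} is a special case of the theorem on the Kirillov model in \cite{GK,Jac10,Kem}. Integrating along a column in order to multiply a Whittaker function by a Fourier transform is a classical device; see \cite{JS90,Jac09}. Here it is applied to a vector which varies with $\xi$, so as to cancel the last row of $b$ exactly.

\begin{lem}\label{factor}
Every $v\in V$ can be written as $v=\tau(f)w$ with $f\in\mathcal{S}(F^{n-1})$ and $w\in V$.
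\end{lem}

\begin{proof}
If $F$ is nonarchimedean, take $w=v$, and let $f$ be the characteristic function of a compact open subgroup fixing $v$, divided by its volume.

Let $F$ be archimedean, and identify $F^{n-1}$ with $\mathbb{R}^k$. Let $X_1,\ldots,X_k$ be the infinitesimal generators of $\tau$ along the coordinate axes. The operator $\Delta=-\sum_iX_i^2$ maps $V$ into itself. Let $p_1\leq p_2\leq\cdots$ be seminorms defining the topology of $V$. Put $w_0=v$ and
$$w_j=(1+\eta_j^2\Delta)w_{j-1},$$
where $0<\eta_j\leq2^{-j}$ is chosen so small that $p_j(w_j-w_{j-1})\leq2^{-j}$. Then $w_j$ converges in $V$ to a vector $w$. For $y\in\mathbb{R}^k$, set
$$\mu_j(y)=\prod_{i=1}^j\bigl(1+\eta_i^2\|y\|^2\bigr)^{-1},\qquad\mu(y)=\lim_{j\to\infty}\mu_j(y)>0.$$

We claim that $\mu$ is a Schwartz function. Every derivative of positive order of $\log(1+\|y\|^2)$ is bounded, and $\sum_i\eta_i\leq1$. Differentiating the series for $\log\mu$ term by term, we see that $\log\mu$ is smooth and that its derivatives of positive order are bounded. Thus every derivative of $\mu$ is $O(\mu)$. The claim follows, since $\mu\leq\mu_j=O(\|y\|^{-2j})$ for each $j$. We can therefore write $\mu(y)=\int f(x)e^{ix\cdot y}\,dx$ with $f\in\mathcal{S}(\mathbb{R}^k)$.

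By Stone's theorem, $\tau(x)=\int e^{ix\cdot y}\,dP(y)$ for a projection-valued measure $P$ on $\mathbb{R}^k$. Write $P(\varphi)=\int\varphi\,dP$. Then $P(\mu)=\tau(f)$, and $\Delta$ agrees on $V$ with $P(\|y\|^2)$. The second fact gives $v=P(\mu_j)w_j$ for all $j$. The operators $P(\mu_j)$ have norm at most $1$, and they converge strongly to $P(\mu)$ by dominated convergence. Passing to the limit in the Hilbert space of $\pi$, we obtain $v=P(\mu)w=\tau(f)w$.
\end{proof}

Remark: The infinite product is the device of Dixmier and Malliavin \cite{DM}; see also \cite{Heg}. They go on to cut off the kernel, which produces a sum of terms, and (\ref{Phi}) lets us omit that step. Factorizations with one term are known in much greater generality; see \cite{CDHVZ}.

\subsection{Proof of Lemma \ref{lemJ1}}

\begin{proof}[Proof of Lemma \ref{lemJ1}]
Put $\iota(Z,b)=\sigma\gamma(Z,b)\sigma^{-1}$. When this matrix is divided into $2\times2$ blocks, the block in position $(i,j)$ is
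$$\begin{pmatrix}b_{ij}&(Zb)_{ij}\\0&b_{ij}\end{pmatrix}.$$
For $b\in\B_n$, the map $Z\mapsto Zb$ is a bijection of $\nbar$. It follows that
\begin{equation}\label{closed}
\iota\text{ is a homeomorphism of }\nbar\times\B_n\text{ onto a closed subset of }\B_{2n}.
\end{equation}
Indeed, the image is cut out of $\B_{2n}$ by linear equations, and $b$ and $Zb$ are submatrices of $\iota(Z,b)$. If $b\in\B_{n-1}$, the last row of $\iota(Z,b)$ is $\epsilon_r$. So $\iota$ embeds the domain of the integral (\ref{J1}) as a closed subset of $\B_{r-1}$, and $\iota(0,1)=1$.

Choose a neighborhood $\Omega$ of $1$ in $\B_{r-1}$ such that $\chi(\det b)|\det b|^{s_0-1}$ has positive real part whenever $\iota(Z,b)\in\Omega$. Choose functions $\beta_i\geq0$ as in Lemma \ref{rows}, with $\beta_i(\epsilon_i)=1$, such that $\beta(c)=\prod_{i=1}^{r-1}\beta_i(c_i)$ is supported in $\Omega$. Let $v_{r-1}$ be the vector given by that lemma, and put $v=\pi(\sigma^{-1})v_{r-1}$. Then
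$$J_1(s,\chi,W_v)=\int_{\B_{n-1}}\int_{\nbar}\beta(\iota(Z,b))\,\chi(\det b)|\det b|^{s-1}\,dZ\,db.$$
The integrand is continuous, and it has compact support by (\ref{closed}). At $s=s_0$, its real part is nonnegative everywhere and positive at $(Z,b)=(0,1)$. Hence $J_1(s_0,\chi,W_v)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $v$ from Lemma \ref{lemJ1}, and write $v=\tau(f)w$ by Lemma \ref{factor}. Choose $\alpha\in C_c^\infty(F^\times)$ with
$$\int_{F^\times}\alpha(z)\,\chi^n\omega_\pi(z)|z|^{ns_0}\,d^\times z\neq0.$$
Let $W=W_w$, and define $\Phi$ by (\ref{Phi}). Both factors on the right of (\ref{split}) are then entire and nonzero at $s_0$.
\end{proof}

\section{The Global Theory}

\subsection{Setup}

Let $F$, $\pi$ and $\chi$ be global, as in the introduction, with $r=2n$. Fix a nontrivial character $\psi$ of $F\backslash\A$, and write $[H]=H(F)\backslash H(\A)$ for an algebraic group $H$. A smooth vector $\phi$ in the space of $\pi$ has the Whittaker function
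$$W_\phi(g)=\int_{[N_r]}\phi(ug)\overline{\theta(u)}\,du.$$
Every $\pi_\nu$ is unitary and generic. Every product $\prod_\nu W_\nu$, with $W_\nu\in\mathcal{W}(\pi_\nu,\psi_\nu)$ equal to the normalized spherical function for almost all $\nu$, is of the form $W_\phi$ \cite{Sha}.

For $\Phi\in\mathcal{S}(\A^n)$, let $E(g,s)$ be the meromorphic continuation of the Eisenstein series
$$\chi(\det g)|\det g|^s\int_{F^\times\backslash\A^\times}\sum_{\xi\in F^n,\ \xi\neq0}\Phi(z\xi g)\,\chi^n\omega_\pi(z)|z|^{ns}\,d^\times z.$$
The global integral is
$$I(s,\chi,\phi,\Phi)=\int_{\A^\times GL_n(F)\backslash GL_n(\A)}\int_{[M_n]}\phi(\gamma(Z,g))\,\psi(-\Tr Z)\,dZ\;E(g,s)\,dg.$$

Let $\nu$ be a finite place at which $\pi$ and $\chi$ are unramified. Write $\mathcal{O}_\nu$ for the ring of integers, $\varpi_\nu$ for a uniformizer, $q_\nu$ for the size of the residue field, and $A_\nu$ for the Satake parameter of $\pi_\nu$. Put
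$$L_\nu(s)=\det\bigl(1-\chi_\nu(\varpi_\nu)q_\nu^{-s}\ext A_\nu\bigr)^{-1}.$$
With the usual normalizations of measures, Jacquet and Shalika proved the following.

\begin{prop}\label{JSeven}\leavevmode
\begin{itemize}
\item[(a)] The function $I(s,\chi,\phi,\Phi)$ is meromorphic on $\mathbb{C}$. It is entire if $\chi^n\omega_\pi$ is nontrivial on the ideles of norm one. If $\chi^n\omega_\pi=|\cdot|^{i\kappa}$, its poles are at most simple and lie in $\{-i\kappa/n,\,1-i\kappa/n\}$.
\item[(b)] If $W_\phi=\prod_\nu W_\nu$ and $\Phi=\prod_\nu\Phi_\nu$, then $I(s,\chi,\phi,\Phi)=\prod_\nu J(s,\chi_\nu,W_\nu,\Phi_\nu)$ for $\Re(s)\gg0$.
\item[(c)] Suppose that $\pi_\nu$ and $\chi_\nu$ are unramified and that $\psi_\nu$ has conductor $\mathcal{O}_\nu$. Let $W_\nu$ be the normalized spherical function and $\Phi_\nu$ the characteristic function of $\mathcal{O}_\nu^n$. Then $J(s,\chi_\nu,W_\nu,\Phi_\nu)=L_\nu(s)$.
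\end{itemize}
\end{prop}

Part (a) is \cite[Section 5]{JS90} together with \cite[Lemma 4.2]{JS81} and its proof. Parts (b) and (c) are \cite[Section 6, Proposition 5]{JS90} and \cite[Section 7, Proposition 2]{JS90}.

\subsection{The Partial $L$-function}

\begin{thm}[{\cite[Theorem 5.2]{Belt}}]\label{global}
Let $r=2n$. Let $S$ be any finite set of places which contains the archimedean places and those where $\pi$ or $\chi$ ramifies. Then
$$L^S(s,\pi,\ext\otimes\chi)=\prod_{\nu\notin S}L_\nu(s)$$
has a meromorphic continuation to $\mathbb{C}$. If $\chi^n\omega_\pi$ is nontrivial on the ideles of norm one, the continuation is entire. Otherwise $\chi^n\omega_\pi=|\cdot|^{i\kappa}$ for a real number $\kappa$, and the only possible poles are simple ones at $-i\kappa/n$ and $1-i\kappa/n$. For $\chi^n\omega_\pi=1$, these points are $0$ and $1$.
\end{thm}

\begin{proof}
We first choose the data at a place $\nu\notin S$, where $\psi_\nu$ may still be ramified. Write $\psi_\nu(x)=\psi^0(ax)$ with $\psi^0$ of conductor $\mathcal{O}_\nu$, taking $a=1$ for almost all $\nu$. Let $W^0\in\mathcal{W}(\pi_\nu,\psi^0)$ be the normalized spherical function, and put
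$$D=\diag(a^{r-1},\ldots,a,1),\quad D'=\diag(a^{-1}1_n,1_{r-n}),\quad t=\diag(a^{r-2},a^{r-4},\ldots,a^{r-2n}).$$
The function $W_\nu(g)=W^0(DgD')$ lies in $\mathcal{W}(\pi_\nu,\psi_\nu)$, and
\begin{equation}\label{shift}
D\,\sigma\gamma(Z,g)\,D'=\sigma\gamma(atZt^{-1},tg).
\end{equation}
Let $\Phi_\nu$ be the characteristic function of $\mathcal{O}_\nu^n$. Since $\epsilon_nt=\epsilon_n$, a change of variables and Proposition \ref{JSeven}(c) give
$$J(s,\chi_\nu,W_\nu,\Phi_\nu)=c_\nu|\det t|^{-s}L_\nu(s).$$
Here $c_\nu$ is a nonzero constant, equal to $1$ when $a=1$.

Now fix $s_0\in\mathbb{C}$, and choose $W_\nu$ and $\Phi_\nu$ for $\nu\in S$ by Theorem \ref{main}. Take $\phi$ with $W_\phi=\prod_\nu W_\nu$, and put $\Phi=\prod_\nu\Phi_\nu$. By Proposition \ref{JSeven}(b),
$$I(s,\chi,\phi,\Phi)=H(s)\,L^S(s,\pi,\ext\otimes\chi)\qquad(\Re(s)\gg0),$$
where $H$ is entire and $H(s_0)\neq0$. So $I/H$ continues the $L$-function meromorphically to $\mathbb{C}$, and it has the same order at $s_0$ as $I$. The continuation is unique and $s_0$ is arbitrary, so the theorem follows from Proposition \ref{JSeven}(a).
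\end{proof}

\section{The Odd Case}

Let $r=2n+1$ with $n\geq1$, and regard $\sigma$ and $\gamma(Z,g)$ as elements of $GL_{2n}\subset GL_r$. The local integral is now
$$J(s,\chi,W)=\int_{N_n\backslash GL_n}\int_{\mathfrak{p}_n\backslash M_n}W(\sigma\gamma(Z,g))\,\psi(-\Tr Z)\,dZ\;\chi(\det g)|\det g|^{s-1}\,dg.$$
The global integral $I(s,\chi,\phi)$ is
$$\int_{[GL_n]}\int_{[M_n]}\int_{F^n\backslash\A^n}\phi\begin{pmatrix}g&Zg&Y\\0&g&0\\0&0&1\end{pmatrix}\psi(-\Tr Z)\,dY\,dZ\;\chi(\det g)|\det g|^{s-1}\,dg.$$

\begin{prop}[{\cite[Section 9, Propositions 1--4]{JS90}}]\label{JSodd}
The local integrals converge absolutely for $\Re(s)\geq1$, and $I(s,\chi,\phi)$ is entire. If $W_\phi=\prod_\nu W_\nu$, then $I(s,\chi,\phi)=\prod_\nu J(s,\chi_\nu,W_\nu)$ for $\Re(s)\gg0$. For $\pi_\nu$, $\chi_\nu$, $\psi_\nu$ and $W_\nu$ as in Proposition \ref{JSeven}(c), we have $J(s,\chi_\nu,W_\nu)=L_\nu(s)$.
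\end{prop}

No Schwartz--Bruhat function occurs here, so Lemma \ref{factor} is not needed.

\begin{thm}\label{mainodd}
Let $F$ be any local field, let $\pi$ and $\chi$ be as in Section 2 with $r=2n+1$, and let $s_0\in\mathbb{C}$. There is $W\in\mathcal{W}(\pi,\psi)$ such that $J(s,\chi,W)$ is entire and nonzero at $s_0$.
\end{thm}

\begin{proof}
As in Section \ref{prelim}, we may integrate over $\nbar\times\B_n$. By (\ref{closed}), $\iota$ embeds this space as a closed subset of $\B_{2n}=\B_{r-1}$. Choose $\beta$ and $v$ as in the proof of Lemma \ref{lemJ1}. Then
$$J(s,\chi,W_v)=\int_{\B_n}\int_{\nbar}\beta(\iota(Z,b))\,\chi(\det b)|\det b|^{s-1}\,dZ\,db.$$
The integrand is continuous with compact support, so the integral is entire. By the choice of $\beta$, its value at $s_0$ has positive real part.
\end{proof}

\begin{thm}[{\cite[Theorem 6.2]{Belt}}]\label{globalodd}
Let $\pi$ and $\chi$ be global, with $r=2n+1$, and let $S$ be as in Theorem \ref{global}. Then $L^S(s,\pi,\ext\otimes\chi)$ extends to an entire function.
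\end{thm}

\begin{proof}
Fix $s_0$, and choose $W_\nu$ for $\nu\in S$ by Theorem \ref{mainodd}. For $\nu\notin S$, take $W_\nu(g)=W^0(DgD')$ as in the proof of Theorem \ref{global}. The identity (\ref{shift}) holds for odd $r$ as well, so $J(s,\chi_\nu,W_\nu)$ is again $L_\nu(s)$ times a nowhere vanishing entire function, which is $1$ for almost all $\nu$. Proposition \ref{JSodd} gives
$$I(s,\chi,\phi)=H(s)\,L^S(s,\pi,\ext\otimes\chi)\qquad(\Re(s)\gg0),$$
with $I$ and $H$ entire and $H(s_0)\neq0$. Hence the $L$-function is meromorphic on $\mathbb{C}$ and holomorphic at the arbitrary point $s_0$.
\end{proof}

\end{document}
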